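\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,booktabs,thm-restate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ball}{\mathbb{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\calX}{\mathcal{X}}
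\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\mc}{\mathbf{C}}
\newcommand{\mh}{\mathbf{H}}
\newcommand{\mj}{\mathbf{J}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vg}{\boldsymbol{\gamma}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\hx}{\hat{\vx}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}

\title{Polytope Sampling via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu, Shi, Tian, and Yang recently showed that a polytope with $m$ constraints in $\R^n$ can be sampled uniformly, to total variation error $\delta$, in time $O(m^2n^{\omega-1}\log^3\frac m\delta)$ plus the cost of finding a central point. We give a short, self-contained proof of this result. Our sampler perturbs the inverse slacks by bounded noise, and then takes $n$ steps of hit-and-run in the resulting metric. Integration by parts shows that this chain has spectral gap $\Omega(\frac1m)$. The proof uses no localization, conductance, or weak Poincar\'e inequalities, and it improves the runtime by at least one logarithmic factor.
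\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Drawing a uniformly random point from a polytope $\calX := \{\vx\in\R^n : \ma\vx<\vb\}$, where $\ma\in\R^{m\times n}$ and $\vb\in\R^m$, is the sampling counterpart of linear programming. As in interior-point methods, explicit constraints let an algorithm measure its steps with the Hessian of a barrier function. This idea underlies the Dikin walk \cite{KN12}, which mixes in $O(mn)$ steps from a warm start, as well as later samplers based on Hamiltonian dynamics \cite{LV18} and weighted barriers \cite{CK26}.

In the geometry of the logarithmic barrier, the uniform distribution $\pi$ on $\calX$ has Poincar\'e constant $O(m)$. Gu, Shi, Tian, and Yang \cite{GSTY26} recently matched this bound algorithmically: up to logarithmic factors, their sampler takes $m$ iterations, each costing $mn^{\omega-1}$ time. Here $\omega$ is the matrix multiplication exponent. We refer to their Table~1 for a comparison with earlier work.

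Their proof, the only one we know of, has several layers. It derives the Poincar\'e inequality from isoperimetry in the Hilbert metric \cite{Lov99} and Cheeger's inequality. Functional stochastic localization \cite{GST26} then gives convergence of an ideal Gibbs sampler. One half of each Gibbs step is simulated by a Metropolis walk, whose conductance is controlled on a region that is large on average. The remaining region is handled by a weak Poincar\'e inequality, and a four-phase cooling scheme supplies a warm start. This paper addresses the following question.

\begin{center}
\textit{Can we prove an $\Omega(\frac1m)$ spectral gap directly, for a chain that is cheap to run?}
\end{center}

\subsection{Our results}\label{ssec:results}

We answer this question affirmatively in Proposition~\ref{prop:gap}, and deduce the following.

\begin{restatable}{theorem}{restatemain}\label{thm:main}
Let $\delta\in(0,\frac12)$, and suppose we are given $\vx_0$ and $0<r<R$ such that $\ball_2(\vx_0,r)\subset\calX\subset\ball_2(\vx_0,R)$. Then Algorithm~\ref{alg:main} returns $\vx\in\calX$ with $\TV(\Law(\vx),\pi)\le\delta$, in worst-case time
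\[
O\Par{\Par{m^2n^{\omega-1}+m^2n\log m}\log\frac m\delta+m^{\frac32}n^{\omega-1}\log\frac{mR}r}.
\]
\end{restatable}

The main result of \cite{GSTY26}, their Theorem~2, has the same input, model of computation, and accuracy, with runtime
\[
O\Par{m^2n^{\omega-1}\log^3\frac m\delta+m^{\frac32}n^{\omega-1}\log\frac{mR\log(1/\delta)}r}.
\]
Thus Theorem~\ref{thm:main} recovers their guarantee in full, by a different algorithm. It saves a factor of $\log\frac m\delta$ in the first term, and a factor of $\log^2\frac m\delta$ when $\log m=O(n^{\omega-2})$.

Beyond calculus and elementary probability, our proof uses three textbook results: the spectral theorem, fast matrix inversion, and smoothness of solutions to elliptic equations. Everything else is proved below, including the Poincar\'e inequality and the centering routine. Table~\ref{tab:compare} compares the two arguments.

\begin{table}[t]
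\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lll@{}}
\toprule
& \textbf{Theorem 2, \cite{GSTY26}} & \textbf{Theorem~\ref{thm:main}}\\
\midrule
Isoperimetry & Hilbert metric, Cheeger, Brascamp--Lieb & Lemmas~\ref{lem:bochner} and~\ref{lem:dual}\\
Ideal Gibbs sampler & functional stochastic localization & not used\\
Implemented chain & conductance, weak Poincar\'e, comparison & Lemma~\ref{lem:certificate}\\
Cooling & four phases, from $t=\Theta((n+\log\frac1\delta)^3)$ & one schedule, from $t=\Theta(\frac nm)$\\
\midrule
Iterations & $m\log^2\frac m\delta$ & $m\log\frac m\delta$\\
Cost/iteration & $mn^{\omega-1}\log\frac m\delta$ & $mn^{\omega-1}+mn\log m$ amortized\\
\bottomrule
\end{tabular}
\caption{Ingredients and costs of the two proofs, omitting constant factors and centering. The parameter $t$ is the weight of the barrier in the cooled distribution.}
\label{tab:compare}
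\end{table}

\subsection{Our techniques}\label{ssec:techniques}

We keep the architecture of \cite{GSTY26}. An iteration draws randomized inverse slacks $\vg$, freezes the metric $\mh_{\vg}:=\ma^\top\diag(\vg)^2\ma$, and runs an inner walk that preserves the law of $\vx$ given $\vg$. The directions of $n$ inner steps are prepared together by matrix multiplication. We change the noise, the inner walk, and the analysis.

\textbf{Duality.} Kook and Vempala \cite{KV26} bound the spectral gap of hit-and-run by writing a mean-zero function as the divergence of a vector field with a small Jacobian. We use their method in the geometry of the log barrier $\psi$. Suitable fields are easy to find there: we take $\vw=(\nabla^2\psi)^{-1}\nabla u$ for compactly supported $u$. The Jacobian of such a field is self-adjoint in the Hessian metric, so one integration by parts bounds it by the divergence. A second integration by parts bounds $\vw$ itself, at the price of a factor $2\sqrt m$.

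These two computations have classical origins. The first is the Bochner identity behind the $L^2$ proof of the Brascamp--Lieb inequality \cite{BL76}; see \cite{KL24} for an exposition and \cite{KLR25} for Hessian metrics. The second is a Hardy-type inequality, and uses the bound on $\nabla\psi$ in its own Hessian metric in the manner of Donnelly and Fefferman \cite{DF83}.

\textbf{Lifting to the joint space.} Our main step is to use the same field $\vw$ for every value of $\vg$, taking its divergence with respect to the joint law of $(\vx,\vg)$. We therefore never have to show that the inner walk mixes for any particular $\vg$, which is the main difficulty in \cite{GSTY26}. We need only two second moments under the joint law. Both are computed by conditioning on $\vx$, which makes the coordinates of $\vg$ independent.

This argument asks little of the noise. Where \cite{GSTY26} uses Gamma variables, as dictated by the log-Laplace transform, we use a fixed density on $[1,2]$ with finite Fisher information. Then $\mh_{\vg}$ is always within a factor $4$ of $\nabla^2\psi(\vx)$, and there is no exceptional region.

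\textbf{Cooling.} We anneal through the densities $\pi_t\propto\exp(-t\psi)$, following \cite{KV24,GSTY26}. A true spectral gap tolerates an exponentially poor initialization, so we can begin at $t\approx\frac nm$ from a Dikin ellipsoid. It then suffices to lower $\sqrt{mt}$ by a constant in each stage, as in the third of the four phases of \cite{GSTY26}.

\section{Preliminaries}\label{sec:prelims}

Section~\ref{ssec:notation} fixes our conventions, and Section~\ref{ssec:barrier} collects elementary facts about the log barrier. In Section~\ref{ssec:iso}, we prove the Poincar\'e inequality in the dual form that our analysis uses.

\subsection{General notation}\label{ssec:notation}

As in \cite{GSTY26}, scalar operations on reals and draws of scalar Gaussian or exponential (hence also uniform) variables take unit time. We let $\omega\ge2$ be any constant such that $n\times n$ matrices can be multiplied in time $O(n^\omega)$. Positive definite matrices can then be inverted in time $O(n^\omega)$ \cite{Str69}.

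Vectors and matrices are boldface, and quotients and powers of vectors are entrywise. We write $\one$ for the all-ones vector, $\norm{\cdot}_{\mathrm F}$ for the Frobenius norm, and $\ball_2(\vx,r)$ for a Euclidean ball. We identify measures with their densities. The inner product and norm of $L^2(\mu)$ are $\ip{\cdot}{\cdot}_\mu$ and $\norm{\cdot}_\mu$. We set $\chi^2(\nu\|\mu):=\Var_\mu[\frac\nu\mu]$, so that the total variation distance satisfies $\TV(\nu,\mu)\le\sqrt{\chi^2(\nu\|\mu)}$. Markov kernels and their operators share a sans-serif symbol.

\subsection{Logarithmic barrier}\label{ssec:barrier}

Throughout, $\calX$ is nonempty and bounded, so $m>n$ and $\ma$ has rank $n$. Let $\{\va^i\}_{i\in[m]}$ be the rows of $\ma$, and let $\vs(\vx):=\vb-\ma\vx$ be the slacks. The log barrier and its derivatives are
\[
\psi(\vx):=-\sum_{i\in[m]}\log\vs_i(\vx),\qquad \nabla\psi(\vx)=\ma^\top\frac{\one}{\vs(\vx)},\qquad \mh(\vx):=\nabla^2\psi(\vx)=\ma^\top\diag(\vs(\vx))^{-2}\ma.
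\]
We drop the argument $\vx$ when it is clear. For $\vv,\vy\in\R^n$ and $\mb\in\R^{n\times n}$, define the local norms
\[
\norm{\vv}_{\vx}:=\norm{\mh^{1/2}\vv}_2=\Big\lVert\frac{\ma\vv}{\vs}\Big\rVert_2,\qquad
\norm{\vy}_{\vx,*}:=\norm{\mh^{-1/2}\vy}_2,\qquad
\norm{\mb}_{\vx,\mathrm F}:=\norm{\mh^{1/2}\mb\mh^{-1/2}}_{\mathrm F}.
\]
They satisfy $\norm{\mb\vv}_{\vx}\le\norm{\mb}_{\vx,\mathrm F}\norm{\vv}_{\vx}$ and $\norm{\vv\vy^\top}_{\vx,\mathrm F}=\norm{\vv}_{\vx}\norm{\vy}_{\vx,*}$. Also, $\norm{\vv}_{\vx}<1$ implies $\vx+\vv\in\calX$. Because $\diag(\vs)^{-1}\ma\mh^{-1/2}$ has orthonormal columns,
\begin{equation}\label{eq:barrier}
\Big\lVert\ma^\top\frac{\vz}{\vs}\Big\rVert_{\vx,*}\le\norm{\vz}_2\ \text{ for all }\vz\in\R^m,\qquad\text{and in particular}\qquad\norm{\nabla\psi}_{\vx,*}\le\sqrt m.
\end{equation}
For $t\ge0$, we define a probability density on $\calX$ and an associated constant by
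\[
\pi_t\propto\exp(-t\psi),\qquad\alpha_t:=\max\Big\{t,\frac1{4m}\Big\}.
\]
Our target is $\pi=\pi_0$.

\subsection{Isoperimetry}\label{ssec:iso}

Fix $t\ge0$; all expectations in this subsection are over $\vx\sim\pi_t$. For a smooth vector field $\vv$ on $\calX$, let
\[
\dv_t\vv:=\frac{\dv(\pi_t\vv)}{\pi_t}=\dv\vv-t\ip{\nabla\psi}{\vv}.
\]
Then $\dv_t(f\vv)=f\dv_t\vv+\ip{\nabla f}{\vv}$, and $\E[\dv_t\vv]=0$ whenever $\vv$ has compact support in $\calX$.

\begin{definition}[Test pair]
We call $(\vw,g)$ a \emph{test pair} if $\vw=\mh^{-1}\nabla u$ and $g=\dv_t\vw$ for some smooth $u:\calX\to\R$ with compact support in $\calX$.
\end{definition}

We first show that $g$ controls both $\vw$ and its Jacobian.

\begin{lemma}\label{lem:bochner}
Let $(\vw,g)$ be a test pair, and let $\mj$ be the Jacobian of $\vw$, i.e., $\mj_{ij}:=\partial_j\vw_i$. Then
\[
\E\norm{\mj}_{\vx,\mathrm F}^2\le\E g^2,\qquad\alpha_t\,\E\norm{\vw}_{\vx}^2\le\E g^2.
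\]
\end{lemma}
\begin{proof}
Differentiating $\mh\vw=\nabla u$ gives $(\mh\mj)_{ij}=\partial_{ij}u-\sum_k\vw_k\partial_{ijk}\psi$, so $\mh\mj$ is symmetric. Hence $\mh^{1/2}\mj\mh^{-1/2}$ is symmetric, and $\tr(\mj^2)=\norm{\mj}_{\vx,\mathrm F}^2$. By the product rule,
\begin{align*}
\dv_t(g\vw)&=g^2+\ip{\nabla\dv\vw}{\vw}-t\ip{\nabla\psi}{\mj\vw}-t\norm{\vw}_{\vx}^2,\\
\dv_t(\mj\vw)&=\tr(\mj^2)+\ip{\nabla\dv\vw}{\vw}-t\ip{\nabla\psi}{\mj\vw}.
\end{align*}
Both lines have mean zero. Subtracting them yields
\[
\E g^2=\E\norm{\mj}_{\vx,\mathrm F}^2+t\,\E\norm{\vw}_{\vx}^2.
\]
It remains to show $\E\norm{\vw}_{\vx}^2\le4m\,\E g^2$. The function
\[
\dv_t\big(\ip{\nabla\psi}{\vw}\vw\big)=\norm{\vw}_{\vx}^2+\ip{\nabla\psi}{g\vw+\mj\vw}
\]
also has mean zero. By \eqref{eq:barrier}, Cauchy--Schwarz, and the bound on $\mj$ just proved,
\[
\E\norm{\vw}_{\vx}^2\le\sqrt m\,\E\big[(|g|+\norm{\mj}_{\vx,\mathrm F})\norm{\vw}_{\vx}\big]\le2\sqrt{m\,\E g^2\cdot\E\norm{\vw}_{\vx}^2}.\qedhere
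\]
\end{proof}

Next, we check that test pairs suffice to bound a variance. This is a standard cutoff argument (cf.\ \cite{CFM04}), and relies on the following fact.

\begin{fact}[Elliptic regularity, Chapter 6, \cite{Fol95}]\label{fact:elliptic}
Let $\mc$ be a smooth field of positive definite matrices on an open subset of $\R^n$. Every distributional solution $h$ of $\dv(\mc\nabla h)=0$ is smooth.
\end{fact}

\begin{lemma}\label{lem:dual}
If $f\in L^2(\pi_t)$ satisfies $|\ip fg_{\pi_t}|\le\beta\norm g_{\pi_t}$ for every test pair $(\vw,g)$, then $\Var_{\pi_t}[f]\le\beta^2$.
\end{lemma}
\begin{proof}
The functions $g$ form a linear subspace of the mean-zero functions in $L^2(\pi_t)$. It suffices to show that this subspace is dense, since we may then let $g\to f-\E f$. So let $h\in L^2(\pi_t)$ be orthogonal to every $g$; we must show that $h$ is constant.

Orthogonality says that $\dv(\pi_t\mh^{-1}\nabla h)=0$ as a distribution, so $h$ is smooth by Fact~\ref{fact:elliptic}. Fix a smooth $\zeta:\R\to\R$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $k\ge1$, the function $\zeta_k:=\zeta(\psi/k)$ has compact support in $\calX$. Taking $u=\zeta_k^2h$ and integrating by parts,
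\[
0=\E\ip{\nabla h}{\mh^{-1}\nabla(\zeta_k^2h)}=\E\norm{\nabla(\zeta_kh)}_{\vx,*}^2-\E\big[h^2\norm{\nabla\zeta_k}_{\vx,*}^2\big].
\]
By \eqref{eq:barrier}, the last expectation is at most $\frac m{k^2}\norm{\zeta'}_\infty^2\E h^2$, which tends to $0$. On any compact subset of $\calX$ we have $\zeta_k=1$ for all large $k$. Hence $\nabla h$ vanishes on the connected set $\calX$.
\end{proof}

\begin{corollary}\label{cor:pi}
Every smooth $f\in L^2(\pi_t)$ satisfies $\alpha_t\Var_{\pi_t}[f]\le\E\norm{\nabla f}_{\vx,*}^2$.
\end{corollary}
\begin{proof}
For a test pair, Lemma~\ref{lem:bochner} gives $\ip fg_{\pi_t}^2=(\E\ip{\nabla f}{\vw})^2\le\alpha_t^{-1}\E\norm{\nabla f}_{\vx,*}^2\cdot\E g^2$. Apply Lemma~\ref{lem:dual}.
\end{proof}

\section{Hit-and-Run via Dual Conditioning}\label{sec:walk}

In this section, we give a Markov chain for $\pi_t$, where $t\in[0,\frac nm]$ is fixed; note that $\alpha_t\le1$. We define the chain in Section~\ref{ssec:setup}, bound its spectral gap in Section~\ref{ssec:gap}, and implement it in Section~\ref{ssec:impl}.

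\subsection{Setup}\label{ssec:setup}

Our noise has density
\[
q(\xi):=30(\xi-1)^2(2-\xi)^2\ \text{ for }\xi\in[1,2],\qquad q(\xi):=0\ \text{ otherwise}.
\]
This is the law of the median of five independent uniform draws from $[1,2]$. It is continuously differentiable on $\R$, and its Fisher information is $\int_1^2\frac{(q')^2}q=\int_1^2120(3-2\xi)^2\dd\xi=40$.

Draw $\vx\sim\pi_t$ and independent $\xi_1,\dots,\xi_m\sim q$, and set $\vg_i:=\xi_i/\vs_i(\vx)$. The pair $(\vx,\vg)$ has density
\begin{equation}\label{eq:joint}
\tpi(\vx,\vg):=\pi_t(\vx)\prod_{i\in[m]}\vs_i(\vx)\,q\big(\vg_i\vs_i(\vx)\big).
\end{equation}
Wherever $\tpi>0$, the matrix $\mh_{\vg}:=\ma^\top\diag(\vg)^2\ma$ satisfies
\begin{equation}\label{eq:sandwich}
\mh(\vx)\preceq\mh_{\vg}\preceq4\mh(\vx).
\end{equation}
Algorithm~\ref{alg:step} gives one iteration of our chain, whose kernel we denote by $\sfP_t$.

\begin{algorithm}[ht]
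\caption{$\mathsf{Step}(\vx,t)$}\label{alg:step}
\DontPrintSemicolon
\textbf{Input:} point $\vx\in\calX$, barrier weight $t\in[0,\frac nm]$\;
$\vg_i\gets\xi_i/\vs_i(\vx)$ for all $i\in[m]$, with independent $\xi_i\sim q$\;
\For{$j=1,\dots,n$}{
$\vth\sim\calN(\mathbf 0,\mh_{\vg}^{-1})$\;
$\vx\gets\vx+\lambda\vth$, where $\lambda\in\R$ is drawn with density $\propto\tpi(\vx+\lambda\vth,\vg)$\;
}
\textbf{Return:} $\vx$
\end{algorithm}

Let $\sfM$ be the operator on $L^2(\tpi)$ of one pass through the loop, which leaves $\vg$ unchanged. Extend $(\vx,\vg)\sim\tpi$ by a direction $\vth\sim\calN(\mathbf 0,\mh_{\vg}^{-1})$, independent of $\vx$ given $\vg$. Let $\Pi$ denote conditional expectation given $\vg$, $\vth$, and the line $\vx+\R\vth$. Then $\sfM F=\E[\Pi F\mid\vx,\vg]$. Since $\Pi$ is an orthogonal projection, $\sfM$ is self-adjoint with $0\preceq\sfM\preceq\sfI$, and
\begin{equation}\label{eq:dirichlet}
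\ip F{(\sfI-\sfM)F}_{\tpi}=\E\big[(F-\Pi F)^2\big]\quad\text{for all }F\in L^2(\tpi).
\end{equation}
Regarding functions of $\vx$ as functions of $(\vx,\vg)$, we also have
\begin{equation}\label{eq:compress}
\ip{f}{\sfP_th}_{\pi_t}=\ip{f}{\sfM^nh}_{\tpi}\quad\text{for all }f,h\in L^2(\pi_t).
\end{equation}
In particular, $\sfP_t$ is reversible with respect to $\pi_t$ and positive semidefinite.

\subsection{Spectral gap}\label{ssec:gap}

The main result of this section is the following.

\begin{proposition}\label{prop:gap}
For $t\in[0,\frac nm]$, the kernel $\sfP_t$ has spectral gap at least $\frac{\alpha_t}{5000}$. Consequently, for every density $\mu$ on $\calX$ and every $K\in\mathbb N$,
\[
\TV(\mu\sfP_t^K,\pi_t)\le\exp\Par{-\frac{\alpha_tK}{5000}}\sqrt{\chi^2(\mu\|\pi_t)}.
\]
\end{proposition}

To prove it, we lift each test pair to a dual certificate for $\sfM$, in the sense of \cite{KV26}.

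\begin{lemma}\label{lem:certificate}
Let $(\vw,g)$ be a test pair with $\norm g_{\pi_t}=1$. There is $G\in L^2(\tpi)$ such that
\[
\E[G\mid\vx]=g,\qquad\norm G_{\tpi}\le\frac{13}{\sqrt{\alpha_t}},\qquad|\ip FG_{\tpi}|\le53\sqrt{\frac n{\alpha_t}\ip F{(\sfI-\sfM)F}_{\tpi}}\ \text{ for all }F\in L^2(\tpi).
\]
\end{lemma}
\begin{proof}
Where $\tpi>0$, differentiating \eqref{eq:joint} and writing $\xi_i=\vg_i\vs_i$ gives
\[
\nabla_{\vx}\log\tpi=-t\nabla\psi-\vy,\qquad\text{where }\vy:=\sum_{i\in[m]}\eta_i\frac{\va^i}{\vs_i},\quad\eta_i:=1+\frac{\xi_iq'(\xi_i)}{q(\xi_i)}.
\]
Given $\vx$, the $\eta_i$ are independent, with mean $1+\int\xi q'(\xi)\dd\xi=0$ and variance at most $4\cdot40$. Hence
\begin{equation}\label{eq:score}
\E[\vy\mid\vx]=\mathbf 0,\qquad\E[\vy\vy^\top\mid\vx]\preceq160\mh,\qquad\E\big[\norm{t\nabla\psi+\vy}_{\vx,*}^2\mid\vx\big]\le t^2m+160n\le161n.
\end{equation}
The third bound follows from the first two, \eqref{eq:barrier}, and $t\le\frac nm$. With $\mj$ the Jacobian of $\vw$, define
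\[
\mb:=\mj+\vw(\nabla_{\vx}\log\tpi)^\top,\qquad G:=\tr\mb=g-\ip{\vy}{\vw},\qquad Q:=\vth^\top\mh_{\vg}\mb\vth.
\]
By \eqref{eq:score} and Lemma~\ref{lem:bochner}, we have $\E[G\mid\vx]=g$ and
\begin{equation}\label{eq:moments}
\E G^2\le1+160\,\E\norm{\vw}_{\vx}^2\le\frac{161}{\alpha_t},\qquad
\E\norm{\mb}_{\vx,\mathrm F}^2\le2\,\E\norm{\mj}_{\vx,\mathrm F}^2+322n\,\E\norm{\vw}_{\vx}^2\le\frac{324n}{\alpha_t}.
\end{equation}
This proves the first two claims.

For the third, write $Q=\vz^\top\mc\vz$ with $\vz:=\mh_{\vg}^{1/2}\vth$ and $\mc:=\mh_{\vg}^{1/2}\mb\mh_{\vg}^{-1/2}$. Given $(\vx,\vg)$, the vector $\vz$ is a standard Gaussian, so $Q$ has mean $\tr\mc=G$ and variance at most $2\norm{\mc}_{\mathrm F}^2$. Moreover, \eqref{eq:sandwich} gives $\norm{\mc}_{\mathrm F}\le2\norm{\mb}_{\vx,\mathrm F}$. Thus, by \eqref{eq:moments},
\[
\E[Q\mid\vx,\vg]=G,\qquad\E Q^2\le\E G^2+8\,\E\norm{\mb}_{\vx,\mathrm F}^2\le\frac{53^2n}{\alpha_t}.
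\]
Next, fix $(\vg,\vth)$ and let $\partial_{\vth}$ denote the derivative in $\vx$ along $\vth$. The product rule gives
\[
\tpi\,Q=\partial_{\vth}\big(\tpi\cdot\vth^\top\mh_{\vg}\vw\big).
\]
This also holds where $\tpi=0$, reading the left side as $0$, because $\nabla_{\vx}\tpi$ vanishes there. The function being differentiated is $C^1$ and compactly supported in $\vx$, so $\tpi Q$ integrates to zero along every line parallel to $\vth$. That is, $\Pi Q=0$. We conclude that
\[
\ip FG_{\tpi}=\E[FQ]=\E[(F-\Pi F)Q],
\]
and the claim follows from Cauchy--Schwarz and \eqref{eq:dirichlet}.
\end{proof}

The third bound in Lemma~\ref{lem:certificate} loses a factor of $\sqrt n$, which the $n$ inner steps recover.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $f\in L^2(\pi_t)$, and let $\calE:=\ip f{(\sfI-\sfP_t)f}_{\pi_t}$. By \eqref{eq:compress}, $\calE=\ip f{(\sfI-\sfM^n)f}_{\tpi}$. For $z\in[0,1]$, we have $(1-z^n)^2\le1-z^n$ and $nz^{2n}(1-z)\le1-z^n$. The spectral theorem therefore gives
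\[
\norm{(\sfI-\sfM^n)f}_{\tpi}^2\le\calE,\qquad n\ip{\sfM^nf}{(\sfI-\sfM)\sfM^nf}_{\tpi}\le\calE.
\]
For any test pair with $\norm g_{\pi_t}=1$, Lemma~\ref{lem:certificate} with $F=\sfM^nf$ now yields
\[
|\ip fg_{\pi_t}|=|\ip fG_{\tpi}|\le|\ip{(\sfI-\sfM^n)f}G_{\tpi}|+|\ip{\sfM^nf}G_{\tpi}|\le(13+53)\sqrt{\frac{\calE}{\alpha_t}}.
\]
By Lemma~\ref{lem:dual}, $\alpha_t\Var_{\pi_t}[f]\le66^2\calE\le5000\calE$, which is the claimed gap. Since $\sfP_t$ is positive semidefinite, its norm on mean-zero functions is at most $1-\frac{\alpha_t}{5000}$. By reversibility, $\sqrt{\chi^2(\mu\sfP_t^K\|\pi_t)}=\norm{\sfP_t^K(\frac\mu{\pi_t}-1)}_{\pi_t}$, and the second claim follows.
\end{proof}

\subsection{Implementation}\label{ssec:impl}

We draw each $\lambda$ in Algorithm~\ref{alg:step} exactly, by rejection sampling from a dyadic staircase. Such envelopes are standard for unimodal densities; see, e.g., \cite{Dev86,CGLLR21}.

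\begin{lemma}\label{lem:line}
Let $d\ge2$ be an integer. Let $\rho:\R\to\R_{\ge0}$ be continuous, positive on $(0,1)$, and zero elsewhere, with $\rho^{1/d}$ concave on $[0,1]$. With $O(\log d)$ evaluations of $\rho$, we can construct a step function $\bar\rho\ge\rho$ with $O(\log d)$ pieces and $\int\bar\rho\le66\int\rho$.
\end{lemma}
\begin{proof}
Let $\rho^\star=\rho(\lambda^\star)$ be the maximum of $\rho$. By concavity, $\rho\ge(1-\frac1d)^d\rho^\star\ge\frac14\rho^\star$ on the interval $(1-\frac1d)\lambda^\star+[0,\frac1d]$. Hence $\int\rho\ge\frac{\rho^\star}{4d}$, and a maximizer $c$ of $\rho$ over the grid $\{0,\frac1d,\dots,1\}$ has $\rho(c)\ge\frac14\rho^\star$. Concavity also lets us find $c$ by binary search on the signs of consecutive differences, and shows that $\rho(c\pm a)$ is nonincreasing in $a\ge\frac1d$. For $a\ge0$, define
\[
\bar\rho(c\pm a):=\begin{cases}4\rho(c)&\text{if }da<2,\\ \rho(c\pm2^j/d)&\text{if }2^j\le da<2^{j+1}\text{ for an integer }j\ge1.\end{cases}
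\]
Only $O(\log d)$ pieces are nonzero. In the second case, $\rho(c\pm a)\le\bar\rho(c\pm a)\le\rho(c\pm\frac a2)$. Therefore $\bar\rho\ge\rho$ and $\int\bar\rho\le\frac{16\rho^\star}d+2\int\rho\le66\int\rho$.
\end{proof}

A \emph{trial} draws $\lambda$ with density $\propto\bar\rho$ and accepts it with probability $\rho(\lambda)/\bar\rho(\lambda)$. It succeeds with probability at least $\frac1{66}$, and the first accepted value has density exactly $\propto\rho$.

\begin{lemma}\label{lem:cost}
Any $K$ successive calls to Algorithm~\ref{alg:step} can be implemented exactly, in time
\[
O\big(K(mn^{\omega-1}+mn\log m)\big)
\]
plus $O(m)$ per trial. The probability that they need more than $132nK$ trials is at most $\exp(-\frac{nK}4)$.
\end{lemma}
\begin{proof}
In each call, draw $\mathbf Z\in\R^{m\times n}$ with independent standard Gaussian entries. The columns of
\begin{equation}\label{eq:directions}
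\boldsymbol\Theta:=\mh_{\vg}^{-1}\ma^\top\diag(\vg)\mathbf Z
\end{equation}
are independent draws from $\calN(\mathbf 0,\mh_{\vg}^{-1})$. We compute $\mh_{\vg}$, $\boldsymbol\Theta$, and $\ma\boldsymbol\Theta$ in time $O(mn^{\omega-1})$, and we maintain $\vs(\vx)$. The slacks $\vs=\vs(\vx)-\lambda\ma\vth$ at any point of the current line then cost $O(m)$ time.

The density of $\lambda$ is supported on the bounded interval where $1<\vg_i\vs_i<2$ for all $i$, which we find in time $O(m)$. On this interval it is proportional to
\[
\rho:=\prod_{i\in[m]}\vs_i^{1+t}(\vg_i\vs_i-1)^2(2-\vg_i\vs_i)^2.
\]
The exponents sum to at most $d:=6m$. Thus $\rho^{1/d}$ is a weighted geometric mean of positive affine functions of $\lambda$ and the constant $1$, and so is concave. After rescaling the interval, Lemma~\ref{lem:line} builds an envelope in time $O(m\log m)$, and each trial takes time $O(m)$.

Finally, the calls need $nK$ successful trials, and each trial succeeds with probability at least $\frac1{66}$ given the past. By a Chernoff bound, $\Pr[\mathrm{Bin}(132nK,\frac1{66})<nK]\le\exp(-\frac{nK}4)$.
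\end{proof}

\section{Barrier Cooling}\label{sec:cooling}

In this section, we supply the warm starts for Proposition~\ref{prop:gap}. Section~\ref{ssec:init} constructs an initial distribution, Section~\ref{ssec:schedule} gives the cooling schedule, and Section~\ref{ssec:proof} proves Theorem~\ref{thm:main}.

\subsection{Initialization}\label{ssec:init}

We first locate an approximate analytic center by the standard path-following method \cite{NN94}. We include the proof, which analyzes the Newton step as in \cite{RV92}.

\begin{lemma}\label{lem:center}
Given $\vx_0,r,R$ as in Theorem~\ref{thm:main}, we can compute $\hx\in\calX$ with $\norm{\nabla\psi(\hx)}_{\hx,*}\le\frac12$ in time $O(m^{3/2}n^{\omega-1}\log\frac{mR}r)$.
\end{lemma}
\begin{proof}
For $j\ge0$, define
\[
\vy_j:=\Par{1-\frac1{5\sqrt m}}^j\nabla\psi(\vx_0),\qquad\vx_{j+1}:=\vx_j+\mh(\vx_j)^{-1}\big(\vy_{j+1}-\nabla\psi(\vx_j)\big).
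\]
Each step takes time $O(mn^{\omega-1})$. We show by induction that $\vx_j\in\calX$ and $\norm{\nabla\psi(\vx_j)-\vy_j}_{\vx_j,*}\le\frac14$, which is clear for $j=0$. If it holds for $j$, then $\norm{\vy_j}_{\vx_j,*}\le\frac54\sqrt m$ by \eqref{eq:barrier}, so $\norm{\vy_{j+1}-\vy_j}_{\vx_j,*}\le\frac14$. Hence $\vv:=\ma(\vx_{j+1}-\vx_j)/\vs(\vx_j)$ has $\norm{\vv}_2=\norm{\vy_{j+1}-\nabla\psi(\vx_j)}_{\vx_j,*}\le\frac12$. Since $\vs(\vx_{j+1})/\vs(\vx_j)=\one-\vv$, we get $\vx_{j+1}\in\calX$ and
\[
\vy_{j+1}=\ma^\top\frac{\one+\vv}{\vs(\vx_j)}=\ma^\top\frac{\one-\vv^2}{\vs(\vx_{j+1})}=\nabla\psi(\vx_{j+1})-\ma^\top\frac{\vv^2}{\vs(\vx_{j+1})}.
\]
Now \eqref{eq:barrier} and $\norm{\vv^2}_2\le\frac14$ complete the induction.

The inner ball gives $\vs_i(\vx_0)\ge r\norm{\va^i}_2$, so $\norm{\vy_0}_2\le\frac mr$. For any $\vx\in\calX$, the open unit ball of $\norm{\cdot}_{\vx}$ around $\vx$ lies in $\calX$, which has diameter at most $2R$. Thus $\norm{\vy_0}_{\vx,*}\le\frac{2mR}r$. For $j=\lceil5\sqrt m\log\frac{8mR}r\rceil$ we obtain $\norm{\vy_j}_{\vx_j,*}\le\frac14$, and we return $\hx:=\vx_j$.
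\end{proof}

A crude warmness bound for the Dikin ellipsoid at $\hx$ is all that we need.

\begin{lemma}\label{lem:init}
Let $\hx$ be as in Lemma~\ref{lem:center}, and let $\nu$ be uniform on $\calD:=\{\vx:\norm{\vx-\hx}_{\hx}\le\frac12\}$. Then $\chi^2(\nu\|\pi_t)\le(200m)^n$ for all $t\in[0,\frac nm]$, and we can sample from $\nu$ in time $O(mn^{\omega-1})$.
\end{lemma}
\begin{proof}
Let $\vx'\in\calX$ and $\vv:=\ma(\vx'-\hx)/\vs(\hx)$. Each $\vv_i<1$, so $|\vv_i|\le2-\vv_i$. Summing over $i$,
\[
\norm{\vx'-\hx}_{\hx}=\norm{\vv}_2\le\norm{\vv}_1\le2m-\ip{\nabla\psi(\hx)}{\vx'-\hx}\le2m+\frac12\norm{\vx'-\hx}_{\hx}.
\]
Hence $\norm{\vx'-\hx}_{\hx}\le4m$. This gives $\vol(\calX)\le(8m)^n\vol(\calD)$ and, by convexity, $\psi(\vx')\ge\psi(\hx)-2m$. For $\vx\in\calD$, we have $\vs(\vx)\ge\frac12\vs(\hx)$, so $\psi(\vx)\le\psi(\hx)+m$. Therefore
\[
\frac{\nu(\vx)}{\pi_t(\vx)}=\frac1{\vol(\calD)}\int_{\calX}e^{t(\psi(\vx)-\psi(\vx'))}\dd\vx'\le(8m)^ne^{3mt}\le(200m)^n,
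\]
which bounds $\chi^2(\nu\|\pi_t)=\E_\nu[\frac\nu{\pi_t}]-1$. To sample from $\nu$, draw $\vth\sim\calN(\mathbf 0,\mh(\hx)^{-1})$ using \eqref{eq:directions} with $\vg=\one/\vs(\hx)$, draw $U$ uniformly from $[0,1]$, and return $\hx+\frac12U^{1/n}\vth/\norm{\vth}_{\hx}$.
\end{proof}

\subsection{Cooling schedule}\label{ssec:schedule}

Our schedule is $t_k:=\frac{k^2}{18m}$, where $k$ decreases from $T:=\lceil\sqrt n\rceil$ to $0$. For all such $k$,
\begin{equation}\label{eq:schedule}
t_k\le\frac nm,\qquad\alpha_{t_k}\ge\frac{(k+1)^2}{72m}.
\end{equation}
The Poincar\'e inequality shows that each stage is warm for the next.

\begin{lemma}\label{lem:warm}
For all integers $k\ge0$, we have $\chi^2(\pi_{t_{k+1}}\|\pi_{t_k})\le1$.
\end{lemma}
\begin{proof}
Let $\varepsilon:=t_{k+1}-t_k=\frac{2k+1}{18m}$. Then $m\varepsilon^2\le\frac12\alpha_{t_k}$: this is immediate for $k=0$, and follows from $2k+1\le3k$ otherwise. The ratio $h:=\pi_{t_{k+1}}/\pi_{t_k}$ is smooth and bounded, has mean $1$ under $\pi_{t_k}$, and satisfies $\nabla h=-\varepsilon h\nabla\psi$. By Corollary~\ref{cor:pi} and \eqref{eq:barrier},
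\[
\Var_{\pi_{t_k}}[h]\le\frac{m\varepsilon^2}{\alpha_{t_k}}\E_{\pi_{t_k}}[h^2]\le\frac12\Par{1+\Var_{\pi_{t_k}}[h]}.
\]
Rearranging gives $\Var_{\pi_{t_k}}[h]\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

Our complete sampler is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{$\mathsf{Sample}(\calX,\delta)$}\label{alg:main}
\DontPrintSemicolon
\textbf{Input:} constraints $(\ma,\vb)$, accuracy $\delta\in(0,\frac12)$, and $\vx_0,r,R$ as in Theorem~\ref{thm:main}\;
$T\gets\lceil\sqrt n\rceil$, $L\gets\log\frac{2(T+1)}\delta$\;
$K_T\gets\lceil\frac{5000}{\alpha_{t_T}}(L+n\log(200m))\rceil$, $K_k\gets\lceil\frac{5000}{\alpha_{t_k}}L\rceil$ for $0\le k<T$, $K\gets\sum_{k=0}^TK_k$\;
Compute $\hx$ by Lemma~\ref{lem:center}, and draw $\vx\sim\nu$ by Lemma~\ref{lem:init}\;
\For{$k=T,T-1,\dots,0$}{
Repeat $K_k$ times: $\vx\gets\mathsf{Step}(\vx,t_k)$\;
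}
\textbf{Return:} $\vx$ (if the total number of trials ever exceeds $132nK$, abort and return $\vx_0$)
\end{algorithm}

\restatemain*
\begin{proof}
For correctness, first ignore the abort rule. Let $\mu_k$ be the law of $\vx$ after stage $k$. Proposition~\ref{prop:gap} applies to every stage by \eqref{eq:schedule}. With Lemma~\ref{lem:init}, it gives $\TV(\mu_T,\pi_{t_T})\le e^{-L}$. For $k<T$, Markov kernels do not increase $\TV$, so Proposition~\ref{prop:gap} and Lemma~\ref{lem:warm} give
\[
\TV(\mu_k,\pi_{t_k})\le\TV(\mu_{k+1},\pi_{t_{k+1}})+\TV\big(\pi_{t_{k+1}}\sfP_{t_k}^{K_k},\pi_{t_k}\big)\le\TV(\mu_{k+1},\pi_{t_{k+1}})+e^{-L}.
\]
Since $t_0=0$, we conclude that $\TV(\mu_0,\pi)\le(T+1)e^{-L}=\frac\delta2$. By Lemma~\ref{lem:cost} and $K\ge4L$, the algorithm aborts with probability at most $e^{-L}\le\frac\delta2$. The total error is thus at most $\delta$.

For the runtime, \eqref{eq:schedule} and $T^2\ge n$ give
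\[
K=O\Par{\sum_{k=0}^T\frac{mL}{(k+1)^2}+\frac m{T^2}\cdot n\log(200m)}=O\Par{m\log\frac m\delta}.
\]
The abort rule limits the time spent on trials to $O(mnK)$. Adding the costs in Lemmas~\ref{lem:cost}, \ref{lem:center}, and~\ref{lem:init} gives the stated bound.
\end{proof}

\section*{AI Disclosure}
\phantomsection
\addcontentsline{toc}{section}{AI Disclosure}

The proofs and text of this paper were produced by an AI system. Ideas taken from earlier work are credited in Section~\ref{ssec:techniques} and where they are used.

\end{document}
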